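# A short proof of optimal testing of generalized Reed–Muller codes in few queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minzer and Zheng proved that polynomials of degree at most $d$ over $\mathbb F_q$ can be tested with $Q\approx(3q)^{d/(q-1)}$ queries so that every $\delta$-far function is rejected with probability at least $\min(1,Q\delta)/\mathrm{poly}(q)$. Their proof is based on global hypercontractivity. We give a short, elementary and self-contained proof, with slightly better parameters. It is an induction on the degree. The key point is that a function is close to low degree as soon as an exponentially small fraction of its derivatives are.

## 1. Introduction

Let $\mathbb F=\mathbb F_q$ have characteristic $p$. The code $\mathrm{RM}[n,q,d]$ consists of the functions $\mathbb F^n\to\mathbb F$ of total degree at most $d$. Distances are relative Hamming distances. A $Q$-query tester is *optimal* if it always accepts codewords and rejects every $\delta$-far function with probability at least $c(q)\min(1,Q\delta)$, where $c(q)>0$ does not depend on $n$ or $d$.

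### Previous results

The *flat test* [AKKLR, KR] reads $f$ on a random affine subspace of dimension $\lceil (d+1)/(q-q/p)\rceil$. It was proved optimal for $q=2$ by Bhattacharyya, Kopparty, Schoenebeck, Sudan and Zuckerman [BKSSZ], and for all $q$ by Haramaty, Shpilka and Sudan [HSS]. Kaufman and Minzer [KM] obtained $c(q)=1/\mathrm{poly}(q)$ using global hypercontractivity.

Over large non-prime fields the flat test is wasteful. Ron-Zewi and Sudan [RS] found a test with at most $3q^4(3q)^{(d+1)/q}$ queries, but their soundness analysis, via [KS], loses a factor polynomial in the number of queries. Minzer and Zheng removed this loss.

**Theorem** ([MZ, Theorem 1.1]). *For every prime $p$ and every power $q$ of $p$, there is a tester making $Q\le 3q^{p+O(1)}(3q)^{\lceil (d+1)/(q-1)\rceil}$ queries that always accepts functions of degree at most $d$ and rejects $\delta$-far functions with probability at least $\min(1,Q\delta)/\mathrm{poly}(q)$.*

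Their proof views the rejecting tests as a poorly expanding set in the affine bilinear scheme. It establishes three pseudorandomness properties of this set and transfers a hypercontractive structure theorem from the affine Grassmann graph. It then locates and corrects the errors one at a time.

I know of no other proof. Kelman, Meir and Zheng [KMZ] recently proved optimal soundness for other testers by induction on the dimension. Those testers make at least as many queries as the flat test, and their analysis uses the soundness of an earlier tester.

### What is new

We give a new proof of the Minzer–Zheng theorem, in the following slightly stronger form.

**Theorem 1.** *There is an absolute constant $\kappa>0$ such that the following holds for every prime power $q$, every $n\ge1$ and every $d\ge0$. There is a non-adaptive tester making*
$$Q\le(3q)^{\lceil (d+1)/q\rceil}$$
*queries that always accepts functions in $\mathrm{RM}[n,q,d]$ and rejects every $\delta$-far function with probability at least*
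$$\min\left(Q\delta/4,\ \kappa q^{-5}\right).$$

Thus $c(q)=\Omega(q^{-5})$, uniformly in the characteristic, and the factor $q^{p+O(1)}$ disappears from the query bound. Larger query budgets are also covered, since $R$ independent repetitions reject with probability at least $\frac12\min(1,\,RQ\delta/4,\,R\kappa q^{-5})$. In particular, for $R=\lceil q^5/\kappa\rceil$ we get a tester with $Q'=RQ$ queries that rejects with probability at least $\frac18\min(1,Q'\delta)$.

The tester is a simplified variant of the one in [RS, MZ]. It applies $s\approx d/q$ independent random "derivatives" $D_\omega$, each lowering the degree by $q$, and checks that the result vanishes at a random point. The analysis is an induction on $s$:

1. If $f$ is rarely rejected, then by Markov's inequality and induction, $D_\omega f$ is close to low degree for more than a $\gamma_s$ fraction of the directions $\omega$.
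2. The errors of these derivatives are exponentially sparse in $s$. A plurality vote therefore shows that they are the derivatives of a single sparse function $e$, even when $\gamma_s$ is exponentially small.
3. A random derivative lowers the degree by *exactly* $q$, except with exponentially small probability. So $f-e$ has low degree.

Step $s$ loses a factor $1-\gamma_s$ in soundness, and the product of these factors is bounded away from zero. The proof uses no Fourier analysis, expansion, agreement theorem or earlier testing theorem. Beyond basic facts about finite fields, it needs only Lucas's theorem on binomial coefficients.

Section 7 explains how the same argument applies to the original tester of [RS, MZ] and to the flat test over prime fields. We do not address the second theorem of [MZ], which concerns other affine-invariant codes.

**Borrowed ideas.** The operator $D_\omega$ is the bivariate constraint of [RS, §1.3], used here in every characteristic. Lemma 2 is the standard footprint bound [GH], and Lemma 5 is the standard small-distance argument [AKKLR, BKSSZ]; we include their proofs. Plurality decoding goes back to [BLR]. Induction on the degree through derivatives appears in [TZ, Lemma 4.5] and [ET], with constants that depend on the degree. An induction with summable losses, on the dimension, appears in [BKSSZ]. The new ingredient is an induction step on the degree that needs only exponentially few good derivatives (Lemmas 3 and 4).

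## 2. The test

Let $V=\mathbb F^n$ and $\|f\|=\Pr_{x\in V}[f(x)\ne0]$. A monomial, exponent vector or polynomial is *reduced* if all its exponents are at most $q-1$. We identify a function with its unique reduced polynomial. We write $|b|=\sum_j b_j$, $x^b=\prod_jx_j^{b_j}$ and $\binom ab=\prod_j\binom{a_j}{b_j}$, with the conventions $0^0=1$ and $\deg0=-\infty$.

For $s\ge0$ put
$$C_s=\{g:V\to\mathbb F\mid \deg g<sq\},\qquad \delta_s(f)=\min_{g\in C_s}\|f-g\|.$$
In particular $C_0=\{0\}$. We first test the codes $C_s$. The other degrees follow by padding in Section 6.

For $u\in V$ and $\omega=(u,v)\in V^2$, define
$$\partial_uf(x)=\sum_{t\in\mathbb F}t^{q-2}f(x+tu),\qquad D_\omega f(x)=(\partial_uf+\partial_vf-\partial_{u+v}f)(x-u).$$
The shift by $u$ is a normalization: it makes the $t=1$ term of $\partial_u$ equal to $f(x)$. Writing $\lambda\cdot\omega=\lambda_1u+\lambda_2v$, we have
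$$D_\omega f(x)=\sum_{\lambda\in\Lambda}c_\lambda\, f(x+\lambda\cdot\omega),\qquad 0\in\Lambda,\quad c_0=1,\quad\text{all }c_\lambda\ne0, \tag{1}$$
for a fixed set $\Lambda\subseteq\mathbb F^2$. Its size is $w=3(q-1)$ if $q>2$, and $w=4$ if $q=2$. Since $q\le2^{q-1}$,
$$q^{q/(q-1)}\le 2q\le w\le3q. \tag{2}$$
By (1), the operators $D_\omega$ are linear, commute with each other, and satisfy $\|D_\omega f\|\le w\|f\|$.

To see their effect on the degree, let $g=\sum_ag_ax^a$ be nonzero and expand
$$g(x+z)=\sum_bz^b g^{(b)}(x),\qquad g^{(b)}(x)=\sum_ag_a\binom abx^{a-b}.$$
Put $\pi_b(\omega)=(u+v)^b-u^b-v^b$. Then
$$(\partial_u+\partial_v-\partial_{u+v})g=-\sum_b\Big(\sum_{t\in\mathbb F}t^{q-2+|b|}\Big)\pi_b(\omega)\,g^{(b)}.$$
The inner sum is $-1$ if $|b|\in\{1,q,2q-1,\dots\}$ and is $0$ otherwise. Moreover $\pi_b=0$ when $|b|=1$. Translating $x$ changes a polynomial only by terms of lower degree, so
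$$D_\omega g=\sum_{|b|=q}\pi_b(\omega)\,g^{(b)}+\big(\text{terms of degree less than }\deg g-q\text{ in }x\big). \tag{3}$$
In particular $\deg D_\omega g\le\deg g-q$.

**The test for $C_s$.** Choose $x\in V$ and $\omega_1,\dots,\omega_s\in V^2$ uniformly and independently. Accept if and only if $D_{\omega_1}\cdots D_{\omega_s}f(x)=0$.

The test makes $w^s$ queries by (1), and always accepts members of $C_s$ by (3). Its rejection probability $\rho_s(f)$ satisfies
$$\rho_0(f)=\|f\|,\qquad \rho_s(f)=\mathbb E_\omega\,\rho_{s-1}(D_\omega f). \tag{4}$$

## 3. A random derivative lowers the degree by exactly $q$

A *monomial order* is a total order on monomials that respects multiplication and in which $1$ is smallest.

**Lemma 2 (footprint bound).** *Let $h_1,\dots,h_r\in\mathbb F[z_1,\dots,z_N]$ be nonzero, with leading monomials $M_1,\dots,M_r$ in some monomial order. The fraction of points of $\mathbb F^N$ at which all the $h_i$ vanish is at most the probability that a uniformly random reduced monomial is divisible by no $M_i$.*

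*Proof.* Let $Z$ be the set of common zeros. The $q^N$ reduced monomials span the space of functions on $Z$, which has dimension $|Z|$. On $Z$, the relations $h_i=0$ and $z_j^q=z_j$ express any reduced monomial divisible by $M_i$ as a linear combination of smaller reduced monomials. So the reduced monomials divisible by no $M_i$ already span this space. ∎

A reduced monomial $z^b$ divides a random reduced monomial with probability $\prod_j(1-b_j/q)$. Concavity of $t\mapsto\log(1-t/q)$, on $[0,q-1]$ and on $[0,q/2]$ respectively, gives
$$\prod_j\Big(1-\frac{b_j}q\Big)\ \ge\ \begin{cases}q^{-|b|/(q-1)}&\text{always},\\[2pt] 4^{-|b|/q}&\text{if all }b_j\le q/2.\end{cases} \tag{5}$$
Lemma 2 with $r=1$, together with (5) and (2), gives the usual distance bound:
$$\|g\|\ge w^{-s}\quad\text{for every nonzero }g\in C_s. \tag{6}$$

Define
$$\gamma_s=1-\frac1{2q}\quad(s=1,2,3),\qquad \gamma_s=(3/4)^{\lfloor s/4\rfloor}\quad(s\ge4).$$

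**Lemma 3.** *If $s\ge1$ and $g\notin C_s$, then $\Pr_\omega[D_\omega g\in C_{s-1}]\le\gamma_s$.*

*Proof.* Among the monomials of $g$ of top degree, let $x^a$ be the lexicographically largest. Then $|a|\ge sq$. Call $b$ *admissible* if $|b|=q$ and $\binom ab\neq0$ in $\mathbb F$.

*Each admissible $b$ gives an equation in $\omega$.* By (3), the coefficient of $x^{a-b}$ in $D_\omega g$ is
$$h_b(\omega)=\sum_{|b'|=q}g_{a-b+b'}\binom{a-b+b'}{b'}\pi_{b'}(\omega).$$
Since $|a-b|\ge(s-1)q$, we have $h_b(\omega)=0$ whenever $D_\omega g\in C_{s-1}$.

The coefficient of $\pi_b$ in this sum is nonzero. By the choice of $a$, every other $b'$ that contributes is lexicographically smaller than $b$. Also $\pi_b\ne0$. Indeed, $b$ is reduced and $|b|=q$, so $b$ has at least two nonzero entries. If $b_i$ is one of them, then $u_i^{b_i}\prod_{j\ne i}v_j^{b_j}$ has coefficient $1$ in $\pi_b$.

Order the monomials $u^\alpha v^\beta$ lexicographically by $\alpha+\beta$, and break ties lexicographically by $\alpha$. This is a monomial order. Every monomial of $\pi_{b'}$ has $\alpha+\beta=b'$. Hence $h_b\neq0$, and its leading monomial has the form
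$$M_b=u^\alpha v^\beta\quad\text{with }\alpha+\beta=b.$$

*There is an admissible $b$.* Using its base-$p$ expansion, view $a_j$ as a pile of coins with values in $\{1,p,\dots,q/p\}$, at most $p-1$ of each value. Lucas's theorem says that $\binom ab\ne0$ in $\mathbb F$ exactly when each $b_j$ is the value of some set of coins from pile $j$.

Any collection of coins worth at least $q$ has a subcollection worth exactly $q$. To see this, take the coins in decreasing order of value. Both $q$ and the running total are multiples of the next coin, so the total cannot jump over $q$.

So an admissible $b$ exists. By (5) and (2), $M_b$ divides a random reduced monomial with probability at least $1/(2q)$. Lemma 2 now proves the claim for $s\le3$.

*There are many disjoint admissible $b$.* Let $s\ge4$. From every pile that contains at least $\lfloor p/2\rfloor$ coins of value $q/p$, keep exactly $\lfloor p/2\rfloor$ such coins and nothing else. Keep the other piles whole. The kept part of pile $j$ is worth $\min(a_j,\lfloor p/2\rfloor q/p)$, which lies between $a_j/3$ and $q/2$.

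Since $|a|\ge sq$ and every $a_j<q$, we can greedily form $\lfloor s/4\rfloor$ disjoint sets of indices, each with $3q\le\sum a_j<4q$. In each set the kept coins are worth at least $q$. We thus obtain $\lfloor s/4\rfloor$ admissible vectors $b$ with disjoint supports and all entries at most $q/2$.

Their monomials $M_b$ involve disjoint sets of variables. So they divide a random reduced monomial independently, each with probability at least $1/4$ by (5). Lemma 2 gives the bound $(3/4)^{\lfloor s/4\rfloor}$. ∎

## 4. Two lemmas on sparse functions

The first lemma says that sparse functions with symmetric mixed derivatives are the derivatives of one sparse function. The set of directions is allowed to be small.

**Lemma 4 (integration).** *Let $\Gamma\subseteq V^2$ have density at least $\gamma>0$, and let $\eta\le\gamma/(4w^2)$. Suppose that functions $e_\omega:V\to\mathbb F$, for $\omega\in\Gamma$, satisfy*
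$$\|e_\omega\|\le\eta\quad\text{and}\quad D_\theta e_\omega=D_\omega e_\theta\qquad\text{for all }\omega,\theta\in\Gamma.$$
*Then there is a function $e$ with $\|e\|\le2\eta$ such that $D_\omega e=e_\omega$ for all $\omega\in\Gamma$.*

*Proof.* Fix $x\in V$ and $\omega\in\Gamma$. If $\lambda\ne0$ and $\theta$ is uniform in $V^2$, then $x+\lambda\cdot\theta$ is uniform in $V$. So if $\theta$ is uniform in $\Gamma$, as it will be from now on, then $e_\omega(x+\lambda\cdot\theta)\ne0$ with probability at most $\eta/\gamma$. By (1) and a union bound,
$$\Pr_\theta\big[D_\theta e_\omega(x)\ne e_\omega(x)\big]\le\frac{w\eta}\gamma\le\frac1{4w}. \tag{7}$$

Now let $\omega$ also be uniform in $\Gamma$, independently of $\theta$. Applying (7) twice shows that, with probability at least $1-1/(2w)$,
$$e_\omega(x)=D_\theta e_\omega(x)=D_\omega e_\theta(x)=e_\theta(x).$$
By averaging over $\omega$, for every $x$ there is a value $e(x)$ such that
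$$\Pr_\theta\big[e_\theta(x)\ne e(x)\big]\le\frac1{2w}. \tag{8}$$
If $e(x)\ne0$, then $e_\theta(x)\ne0$ with probability at least $1/2$. Hence $\|e\|\le2\,\mathbb E_\theta\|e_\theta\|\le2\eta$.

Finally, fix $x\in V$ and $\omega\in\Gamma$ again. By (8), with probability at least $1/2$ the functions $e_\theta$ and $e$ agree at all the points $x+\lambda\cdot\omega$, $\lambda\in\Lambda$. By (7), some such $\theta$ also satisfies $D_\theta e_\omega(x)=e_\omega(x)$. For this $\theta$,
$$D_\omega e(x)=D_\omega e_\theta(x)=D_\theta e_\omega(x)=e_\omega(x).\qquad∎$$

**Lemma 5 (small distances).** *If $f-e\in C_s$ and $w^s\|e\|\le1/2$, then $\rho_s(f)\ge w^s\|e\|/2$.*

*Proof.* By linearity, $\rho_s(f)=\rho_s(e)$. The test computes a linear combination, with nonzero coefficients, of the values of $e$ at the $w^s$ points
$$x+\lambda^1\cdot\omega_1+\dots+\lambda^s\cdot\omega_s,\qquad(\lambda^1,\dots,\lambda^s)\in\Lambda^s.$$
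These points are uniform and pairwise independent, because the difference of any two is uniform and independent of $x$. The test rejects if exactly one of them lies in the support of $e$. This has probability at least $w^s\|e\|\,(1-w^s\|e\|)$. ∎

## 5. The induction

Put $\varepsilon_0=1/(16w^2)$ and $\varepsilon_s=(1-\gamma_s)\varepsilon_{s-1}$. For every $s$,
$$\varepsilon_s\ \ge\ \frac1{16(3q)^2}\cdot\frac1{(2q)^3}\prod_{j\ge1}\big(1-(3/4)^j\big)^4\ =\ \kappa q^{-5}, \tag{9}$$
where the last equality defines the absolute constant $\kappa\in(0,1/4)$.

**Proposition 6.** *For all $s\ge0$ and all $f:V\to\mathbb F$,*
$$\rho_s(f)\ge\min\big(w^s\delta_s(f)/2,\ \varepsilon_s\big).$$

*Proof.* For $s=0$ we have $\rho_0(f)=\|f\|=\delta_0(f)$. Let $s\ge1$ and suppose that $\rho_s(f)<\varepsilon_s$. By Lemma 5, it suffices to show that $\delta_s(f)\le w^{-s}/2$.

By (4) and Markov's inequality, the set
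$$\Gamma=\{\omega\in V^2:\rho_{s-1}(D_\omega f)<\varepsilon_{s-1}\}$$
has density strictly greater than $1-\varepsilon_s/\varepsilon_{s-1}=\gamma_s$. For each $\omega\in\Gamma$, the induction hypothesis gives
$$D_\omega f=g_\omega+e_\omega,\qquad g_\omega\in C_{s-1},\qquad\|e_\omega\|\le\eta:=2\varepsilon_0w^{1-s}=\tfrac18w^{-s-1}.$$

Let $\omega,\theta\in\Gamma$. Since $D_\theta D_\omega f=D_\omega D_\theta f$,
$$D_\theta e_\omega-D_\omega e_\theta=D_\omega g_\theta-D_\theta g_\omega.$$
The right side lies in $C_s$. The left side is nonzero on at most a $2w\eta<w^{-s}$ fraction of the points. By (6), both sides are zero.

We also have $\gamma_s\ge2^{-s}\ge\frac12w^{1-s}=4w^2\eta$. So Lemma 4 applies, and gives a function $e$ with $\|e\|\le2\eta$ and
$$D_\omega(f-e)=g_\omega\in C_{s-1}\qquad\text{for all }\omega\in\Gamma.$$
Since $\Gamma$ has density greater than $\gamma_s$, Lemma 3 forces $f-e\in C_s$. Hence $\delta_s(f)\le2\eta\le w^{-s}/2$. ∎

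## 6. Proof of Theorem 1

Let $s=\lceil(d+1)/q\rceil$ and $j=sq-1-d$, so that $0\le j\le q-1$. Given $f:\mathbb F^n\to\mathbb F$, run the test for $C_s$, in $n+1$ variables, on
$$F(x,y)=f(x)\,y^j.$$
Each query to $F$ costs one query to $f$, so the tester makes $Q=w^s\le(3q)^s$ queries. If $\deg f\le d$, then $F\in C_s$ and the tester accepts.

For soundness, we may take $\delta$ to be the exact distance from $f$ to $\mathrm{RM}[n,q,d]$. Let $g$ be a nearest codeword.

Suppose first that $Q\delta\le1/2$. The function $F$ differs from $g(x)y^j\in C_s$ on a fraction of the points between $\delta/2$ and $\delta$. Lemma 5 gives $\rho_s(F)\ge Q\delta/4$.

Suppose now that $Q\delta>1/2$. Let $G=\sum_{i<q}G_i(x)y^i$ be any member of $C_s$. Then $\deg G_j\le d$, so $f(x)\ne G_j(x)$ for at least a $\delta$ fraction of the points $x$. For each such $x$, the reduced polynomials $F(x,\cdot)$ and $G(x,\cdot)$ are different, so they differ at some $y$. Therefore $\delta_s(F)\ge\delta/q$. Proposition 6 and (9) give
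$$\rho_s(F)\ge\min\big(1/(4q),\ \kappa q^{-5}\big)=\kappa q^{-5}.$$
This proves Theorem 1, and with it the Minzer–Zheng theorem. ∎

## 7. Remarks on other testers

This section is not needed for Theorem 1.

Let $D_\omega$, for $\omega\in V^k$, be any operator of the form (1) with $\Lambda\subseteq\mathbb F^k$ and $|\Lambda|=w$. Put $\pi_b(\omega)=\sum_\lambda c_\lambda(\lambda\cdot\omega)^b$, so that $D_\omega g=\sum_b\pi_b(\omega)g^{(b)}$. Suppose that for some multiple $m\ge q-1$ of $q/p$,
$$w\ge q^{m/(q-1)},\qquad \pi_b=0\ \text{ if }|b|<m,\qquad\pi_b\ne0\ \text{ if $b$ is reduced and }|b|=m. \tag{$*$}$$

The proof above then applies with the degree step $q$ replaced by $m$. In Lemma 3, admissible vectors have $|b|=m$, the sets of indices have $3m\le\sum a_j<4m$, and monomials in $\omega$ are ordered first by the sum of their $k$ exponent vectors. The lemma holds with $\gamma_s=1-1/w$ for $s\le3$ and $\gamma_s=(1-4^{-m/q})^{\lfloor s/4\rfloor}$ for $s\ge4$. These values are still at least $2^{-s}$, so Lemmas 4 and 5 and Proposition 6 are unchanged.

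**The flat test over prime fields.** For prime $q$, the line sum $D_uf(x)=\sum_tf(x+tu)$ satisfies $(*)$ with $w=q$ and $m=q-1$. The resulting tester rejects only if $f$ has degree greater than $d$ on a random flat of dimension at most $\lceil(d+1)/(q-1)\rceil$. This recovers the theorem of [BKSSZ] and the prime-field case of [HSS, KM], with $c(q)=\Omega(q^{-5})$.

**The tester of [RS, MZ].** Let $m=q(p-1)$. Ron-Zewi and Sudan construct a $p$-variate polynomial $P$ of degree $q-p$ that is orthogonal to all monomials of degree less than $m$, but not to $\prod_i z_i^{q-q/p}$ [RS, §3.1]. Take the $c_\lambda$ to be the nonzero values of $P$, translated and scaled so that $c_0=1$.

The first condition in $(*)$ follows from Lemma 2 and (5), and the second is immediate. For the third, split the coins of $b$ into parts $b^1,\dots,b^p$, each worth $q-q/p$. Writing $\omega=(u_1,\dots,u_p)$, Lucas's theorem shows that $u_1^{b^1}\cdots u_p^{b^p}$ has a nonzero coefficient in $\pi_b$.

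The tester in [MZ] writes $d+1=sm+r$ with $0<r\le m$ and applies $s$ of these operators. It then checks that the result has degree less than $r$ on a random affine image of $\mathbb F^t$, where $t=\max(p+2,10)$. To analyze it, let $C_s$ consist of the functions of degree less than $sm+r$, and replace $w^s$ by $q^tw^s$ throughout. Lemma 5 still holds, because the indicator of a point of $\mathbb F^t$ has degree $t(q-1)\ge r$.

The base case $s=0$ is now a flat test, which rejects with probability $\Omega(\delta q^{-2t})$ by the classical analysis [KR, KS]. Together with Lemma 5, this starts the induction with $\varepsilon_0=q^{-O(p)}$. So that tester rejects with probability at least $\min(Q\delta/2,\ \kappa_p\,q^{-O(p)})$, where $\kappa_p>0$ depends only on $p$. For this particular tester, our argument thus gives $c(q)=1/\mathrm{poly}(q)$ in each fixed characteristic. The bivariate operator is what makes the exponent in Theorem 1 independent of $p$.

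## References

- [AKKLR] N. Alon, T. Kaufman, M. Krivelevich, S. Litsyn, D. Ron. Testing Reed–Muller codes. *IEEE Trans. Inform. Theory* 51 (2005), 4032–4039.
- [BKSSZ] A. Bhattacharyya, S. Kopparty, G. Schoenebeck, M. Sudan, D. Zuckerman. Optimal testing of Reed–Muller codes. FOCS 2010. arXiv:0910.0641.
- [BLR] M. Blum, M. Luby, R. Rubinfeld. Self-testing/correcting with applications to numerical problems. *J. Comput. System Sci.* 47 (1993).
- [ET] T. Eisner, T. Tao. Large values of the Gowers–Host–Kra seminorms. *J. Anal. Math.* 117 (2012). arXiv:1012.3509.
- [GH] O. Geil, T. Høholdt. Footprints or generalized Bezout's theorem. *IEEE Trans. Inform. Theory* 46 (2000).
- [HSS] E. Haramaty, A. Shpilka, M. Sudan. Optimal testing of multivariate polynomials over small prime fields. *SIAM J. Comput.* 42 (2013).
- [KM] T. Kaufman, D. Minzer. Improved optimal testing results from global hypercontractivity. FOCS 2022. arXiv:2202.08688.
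- [KMZ] E. Kelman, U. Meir, K. Z. Zheng. Optimal testing of Reed–Muller codes with an online adversary. CCC 2026. arXiv:2605.22813.
- [KR] T. Kaufman, D. Ron. Testing polynomials over general fields. *SIAM J. Comput.* 36 (2006).
- [KS] T. Kaufman, M. Sudan. Algebraic property testing: the role of invariance. STOC 2008.
- [MZ] D. Minzer, K. Z. Zheng. Optimal testing of generalized Reed–Muller codes in fewer queries. FOCS 2023, 206–233. arXiv:2304.05598.
- [RS] N. Ron-Zewi, M. Sudan. A new upper bound on the query complexity of testing generalized Reed–Muller codes. *Theory of Computing* 9 (2013), 783–807. arXiv:1204.5467.
- [TZ] T. Tao, T. Ziegler. The inverse conjecture for the Gowers norm over finite fields via the correspondence principle. *Analysis & PDE* 3 (2010). arXiv:0810.5527.
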